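\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{\textbf{The return sets of bounded-degree self-maps in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
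We determine exactly which sets are return sets of bounded-degree self-maps in positive characteristic. They form a proper subclass of the widely $p$-normal sets of Xie and Yang. The same description holds for many maps of unbounded degree, including all group endomorphisms of semiabelian varieties with Jordan blocks of size at most two.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Varieties are integral, while closed subvarieties may be reducible or empty. We put $\N=\{0,1,2,\dots\}$, and by an arithmetic progression we mean a set $l+k\N$ with $k,l\in\N$. Two sets agree \emph{up to a finite set} if their symmetric difference is finite. Let $f$ be a rational self-map of a variety $X$. The orbit of $x\in X(K)$ is \emph{well-defined} if $f$ is regular at every $f^n(x)$. In that case $\{n\in\N\mid f^n(x)\in V(K)\}$ is called the \emph{return set} of $x$ to the closed subvariety $V$. If $X$ is projective and $f$ is dominant, then $f$ is of \emph{bounded degree} when the first degrees $\deg_{1,L}(f^n)$ with respect to an ample line bundle $L$ are bounded. This depends neither on $L$ nor on the birational model \cite{Dang20}.

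In characteristic $0$, the dynamical Mordell--Lang conjecture predicts that every return set is a finite union of arithmetic progressions. It is known for \'etale maps \cite{BGT10} and for endomorphisms of the affine plane \cite{Xie17}; see \cite{BGT16} for a survey. In characteristic $p$, sums of powers of $p$ appear as well, already for linear recurrences \cite{Der07}. Xie and Yang \cite[Theorem 1.5]{XY} proved that the return sets of bounded-degree self-maps are \emph{widely $p$-normal}. This means that, up to a finite set, they are finite unions of arithmetic progressions and of sets $W\cap\N$, where $W$ is a \emph{widely $p$-set}
\begin{equation}\label{eq:wide}
W=\Big\{c+\sum_{i=1}^{s}\sum_{j=0}^{r_i}c_{ij}q^{2^jn_i}\ \Big|\ n_1,\dots,n_s\in\N\Big\}\subseteq\Z,
\end{equation}
$q>1$ is a power of $p$, and $c,c_{ij}\in\Q$. They also proved that one cannot always take all $r_i=0$.

It turns out that this class is too large. For instance, $\{p^n+p^{4n}\mid n\in\N\}$ is not a return set of any bounded-degree self-map. The correct class is the following one.

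\begin{definition}\label{def:sets}
Let $q>1$ be a power of $p$, let $d\in\N$, and let $a,b\in\Q^{d+1}$. We put
\begin{align*}
S_q(a)&=\Big\{n\in\N\ \Big|\ n=a_0+\sum_{i=1}^da_iq^{m_i}\text{ for some }m\in\N^d\Big\},\\
S_q(a;b)&=\Big\{n\in\N\ \Big|\ n=a_0+\sum_{i=1}^da_iq^{2m_i}=b_0+\sum_{i=1}^db_iq^{m_i}\text{ for some }m\in\N^d\Big\},
\end{align*}
and call them a \emph{$p$-set} and a \emph{coupled $p$-set} of \emph{length} $d$. A subset of $\N$ is \emph{coupled $p$-normal} if, up to a finite set, it is a finite union of arithmetic progressions, $p$-sets and coupled $p$-sets. It belongs to the class $\cC_d$ if all the lengths can be taken to be at most $d$. It is \emph{$p$-normal} if no coupled $p$-sets are needed.
\end{definition}

We will also allow the system to have a factor of unbounded degree, of the following kind.

\begin{definition}
An algebraic number is \emph{resonant} if one of its positive powers lies in $\{1,p,p^2,\dots\}$. A monic polynomial $R=\sum_jr_jx^j\in\Z[x]$ is \emph{admissible} if its resonant roots have multiplicity at most $2$. A sequence $(u_n)_{n\in\N}$ in an abelian group is \emph{admissible} if some admissible $R$ annihilates it, that is, $\sum_jr_ju_{n+j}=0$ for all $n$. A regular self-map of a semiabelian variety is \emph{admissible} if all its orbits are admissible sequences.
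\end{definition}

A group endomorphism $\phi$ is admissible if its minimal polynomial $R_\phi$ is, i.e.\ if its Jordan blocks with resonant eigenvalue have size at most $2$. The map $z\mapsto\phi(z)+z_0$ is admissible if $(x-1)R_\phi$ is. This covers every self-map with semisimple linear part.

Now we state our two main theorems.

\begin{theorem}\label{thm:main}
Let $f$ be a bounded-degree self-map of a projective variety $X$ over $K$, and let $\varphi$ be an admissible self-map of a semiabelian variety $A$ over $K$. Let $x\in X(K)$ have a well-defined orbit, let $z\in A(K)$, and let $V\subseteq X\times A$ be a closed subvariety of dimension $d$. Then
$$\{n\in\N\mid(f^n(x),\varphi^n(z))\in V(K)\}$$
is coupled $p$-normal. More precisely, it belongs to $\cC_d$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Suppose that $K\neq\overline{\F_p}$.
\begin{enumerate}
\item Every $p$-set or coupled $p$-set of length $d$ is a return set of a bounded-degree automorphism of a smooth projective variety, to a closed subvariety of dimension at most $d$.
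\item A subset of $\N$ is a return set of a bounded-degree self-map over $K$ if and only if it is coupled $p$-normal.
\end{enumerate}
\end{theorem}

The next statement shows that the case $A=0$ of Theorem \ref{thm:main} is already strictly stronger than \cite[Theorem 1.5]{XY}. It also shows that neither the bound on the length nor the bound on the multiplicities can be improved.

\begin{theorem}\label{thm:compare}
\begin{enumerate}
\item A coupled $p$-set of length $d$ is a finite union of sets $W\cap\N$ with $W$ as in \eqref{eq:wide} and $\sum_i(r_i+2)\leq d$. In particular, coupled $p$-normal sets are widely $p$-normal.
\item The widely $p$-set $\{p^n+p^{4n}\mid n\in\N\}$ is not coupled $p$-normal.
\item Let $r\geq1$ and let $q>r+1$ be a power of $p$. Then $D_r=\{\sum_{j=1}^{r+1}q^{2^jn}\mid n\geq1\}$ is a coupled $p$-set of length $r+2$ and does not belong to $\cC_{r+1}$. Every expression of $D_r$ as a widely $p$-normal set involves some $r_i\geq r$.
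\item There is an automorphism of the variety $\Gm^N$ over $\overline{\F_p(t)}$, for some $N$, whose orbits are annihilated by a polynomial $(x-1)^2(x^M-1)$ and which has a return set that is not widely $p$-normal.
\end{enumerate}
\end{theorem}

\begin{remark}
These results settle three points left open by Xie and Yang. Theorems \ref{thm:main} and \ref{thm:compare}(i) give the bound $s+\sum_ir_i+|\{i\mid r_i>0\}|\leq\dim V$, which \cite[Remark 4.9]{XY} indicates for automorphisms and guesses for rational maps. Theorems \ref{thm:converse} and \ref{thm:compare}(iii) show that the $r_i$ admit no absolute bound, as predicted at the end of \cite[Section 5]{XY}. Theorem \ref{thm:compare}(iv) gives a zero entropy example of the kind suggested heuristically by \cite[Example 5.6]{XYb}.
\end{remark}

Let us describe the closest earlier work. Corvaja, Ghioca, Scanlon and Zannier \cite{CGSZ21} reduced the problem for semiabelian varieties over finite fields to polynomial-exponential equations. They solved these equations for tori when $\dim V\leq2$, extending \cite{Ghi19}, and for group endomorphisms of tori no iterate of which acts as a power of Frobenius on a nontrivial subtorus. Diagonalizable endomorphisms of tori are treated in \cite[Proposition 13.3.0.2]{BGT16}, and further cases are obtained by height arguments in \cite{XYb}. Theorem \ref{thm:main} allows any $A$ and any $V$, and it allows Jordan blocks of size $2$ at the Frobenius eigenvalues. It says nothing about larger resonant blocks, which lead to equations such as $n^2=\sum_ic_ip^{m_i}$.

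In the converse direction, \cite[Theorem 1.4]{CGSZ21} realizes $p$-sets with small positive coefficients on tori, and Lee and Nam \cite{LN} realize those with arbitrary positive coefficients. The return sets of surface automorphisms are classified in \cite{XYc}. Theorem \ref{thm:converse} has to deal with coefficients of both signs and with the coupling.

Several ideas are borrowed from these papers. The reduction to isotrivial semiabelian varieties follows \cite{XY}, and the idea of playing a torus against a supersingular abelian variety comes from the heuristic Examples 5.3 and 5.4 there. The bound $\dim V$ on the number of Frobenius orbits is noted in \cite[Section 2]{CGSZ21}. The cyclic pigeonhole argument of Lemma \ref{lem:pigeon} and the removal of small exponents by induction are used in \cite{LN}. The main new ingredients are Proposition \ref{prop:dioph}, which solves the relevant exponential equations without increasing the length, and Proposition \ref{prop:indep}, an independence statement for points of Hermitian curves which is uniform in the coefficients.

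The paper is organized as follows. Section 2 contains the Diophantine preparations. Section 3 treats admissible sequences in commutative algebraic groups, and Section 4 deduces Theorem \ref{thm:main}. Theorem \ref{thm:converse} is proved in Section 5 and Theorem \ref{thm:compare} in Section 6.

\section{Preparations}

For an endomorphism $F$ of an abelian group and a tuple $\alpha=(\alpha_1,\dots,\alpha_d)$ of elements of this group, we write
$$\Sigma_F(\alpha)=\Big\{\sum_{i=1}^dF^{m_i}\alpha_i\ \Big|\ m\in\N^d\Big\}.$$
For the empty tuple this is $\{0\}$.

\subsection{Known theorems of Mordell--Lang type}

We quote the first two theorems in the form given in \cite[Theorems 2.1 and 2.4]{XY}.

\begin{theorem}[{\cite[Theorem 1.1]{Hru96}}]\label{thm:hru}
Let $W$ be an irreducible closed subvariety of a semiabelian variety $G$ over $K$. Suppose that some finitely generated subgroup of $G(K)$ meets $W$ in a dense subset. Then $W=w_0+\pi^{-1}(W_0)$, where $w_0\in G(K)$, $\pi$ is a surjective homomorphism from a semiabelian subvariety $G_1\subseteq G$ to a semiabelian variety $G_0$ defined over a finite field, and $W_0\subseteq G_0$ is closed.
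\end{theorem}

\begin{theorem}[{\cite[Theorem B]{MS04}}]\label{thm:ms}
Let $G$ be a semiabelian variety defined over a finite subfield of $K$, with Frobenius endomorphism $F$. Let $\Gamma\subseteq G(K)$ be a finitely generated subgroup with $F\Gamma\subseteq\Gamma$, and let $W\subseteq G$ be closed. Then $W(K)\cap\Gamma$ is a finite union of sets $\alpha_0+\Sigma_{F^k}(\alpha)+\Lambda$, where $k\geq1$, $\alpha_i\in G(K)$ and $\Lambda\subseteq\Gamma$ is a subgroup.
\end{theorem}

\begin{theorem}[\cite{Lau84}]\label{thm:lau}
Let $Z\subseteq(\C^\times)^N$ be Zariski closed and let $\Gamma\subseteq(\C^\times)^N$ be a finitely generated subgroup. Then $Z\cap\Gamma$ is covered by finitely many cosets of algebraic subgroups, each coset being contained in $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Eve84}}]
Let $E$ be a number field and $S$ a finite set of places containing the archimedean ones. Let $H(x)=\prod_v\max_j\|x_j\|_v$ be the Weil height. Only finitely many $x\in\PP^s(E)$ have $S$-integral coordinates $x_0,\dots,x_s$ such that $\sum_jx_j=0$, no proper nonempty subsum vanishes, and $\prod_j\prod_{v\in S}\|x_j\|_v\leq H(x)^{1/2}$.
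\end{theorem}

Write $h=\log H$. Suppose that $\sum_j\beta_j\varepsilon_j=0$ is a minimal vanishing sum, with $S$-units $\varepsilon_j$ and nonzero $S$-integers $\beta_j$. We have $\prod_{v\in S}\|\beta_j\varepsilon_j\|_v\leq H(\beta_j)$. So the last theorem gives
\begin{equation}\label{eq:evertse}
h(\varepsilon_j/\varepsilon_{j'})\leq C\Big(1+\sum_ih(\beta_i)\Big)\quad\text{for all }j,j',
\end{equation}
where $C$ depends only on $E$, $S$ and the number of terms.

\subsection{Sums of powers of an expanding endomorphism}

Let $U$ be a finite-dimensional $\Q$-vector space. Let $F$ be an endomorphism of $U$ which maps some lattice $M$ into itself and whose complex eigenvalues have absolute value greater than $1$. Let $\alpha\in M^d$. By rescaling $M$, we can make it contain any given finite set of vectors.

A \emph{block} in $\N^d$ is the image of a map $\N^s\to\N^d$, with $s\leq d$, each of whose coordinates is either a constant or one of the $s$ variables plus a constant.

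\begin{lemma}\label{lem:gap}
There is an integer $C\geq1$ such that (i) and (ii) hold for all $m\in\Z^d$, where $w=\sum_iF^{m_i}\alpha_i$.
\begin{enumerate}
\item Order the terms by their exponents, and cut the list wherever two consecutive exponents differ by more than $C$. Call the pieces \emph{runs}. If $w=0$, then every run has sum $0$.
\item If $w\in M$, then $w\in F^{-dC}\Sigma_F(\alpha)$.
\item For every $v\in U$, the set $\{m\in\N^d\mid\sum_iF^{m_i}\alpha_i=v\}$ is a finite union of blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Choose a norm for which the nonzero vectors of $M$ have norm at least $1$. Choose $C$ with $\|F^{-m}\alpha_i\|<1/d$ for all $i$ and all $m\geq C$. Suppose that $w\in F^xM$ and that no $m_i$ lies in the open interval $(x-C,x)$. Put $w'=\sum_{m_i<x}F^{m_i}\alpha_i$. Then $F^{-x}w'$ lies in $M$ and has norm less than $1$, so $w'=0$.

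For (i), let $x$ be the least exponent of each run in turn. For (ii), one of the $d+1$ values $x=0,-C,\dots,-dC$ satisfies the assumption. As $w'=0$, we may add a large constant to all the exponents occurring in $w'$ without changing $w$.

We prove (iii) by induction on $d$. If $\alpha_1=0$, then $m_1$ is free. Otherwise, regard $-v$ as an extra term with exponent $m_0=0$. By (i) for the enlarged tuple, every solution has $|m_1-m_j|$ bounded for some $j\neq1$. In each of the finitely many resulting cases we eliminate the larger of these two exponents, or $m_1$ if they are equal.
\end{proof}

We will often use two routine operations, depending on $L\in\N$ and $k\geq1$. To \emph{split the exponents} is to distinguish cases in which each $m_i$ either has a fixed value less than $L$, or equals $l_i+km_i'$ with $L\leq l_i<L+k$ fixed. This writes a $p$-set, a coupled $p$-set, or a translate of $\Sigma_F(\alpha)$ as a finite union of sets of the same kind, for $q^k$ or $F^k$, and it does not increase the length. To \emph{pass to progressions} is to replace a sequence $(u_n)$ by the sequences $(u_{l+kn})_n$ with $L\leq l<L+k$. This is justified by the following lemma.

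\begin{lemma}\label{lem:routine}
\begin{enumerate}
\item After splitting the exponents and discarding empty sets, we may assume that the sums in Definition \ref{def:sets} are integers for all $m\in\N^d$.
\item Let $T\subseteq\N$. If $\{n\mid l+kn\in T\}\in\cC_d$ for all $L\leq l<L+k$, then $T\in\cC_d$.
\item Admissible sequences are stable under homomorphisms, sums, addition of constants, and passage to progressions. Each of them lies in a finitely generated group and is eventually periodic in every finite quotient of that group.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $q$ are eventually periodic modulo a common denominator of the coefficients. So after splitting, the sums are constant modulo $\Z$, and (i) follows. For sets as in (i), applying $n\mapsto l+kn$ amounts, up to a finite set, to changing the coefficients. This gives (ii).

The least common multiple of admissible polynomials is admissible, which takes care of sums and constants. Let an admissible $R$ annihilate $(u_n)$. Put $R'=\prod_\nu(x-\nu)^{e_\nu}$, where $e_\nu$ is the largest multiplicity in $R$ of a $k$th root of $\nu$. Then $R'\in\Z[x]$ is admissible and $R(x)$ divides $R'(x^k)$, so $R'$ annihilates $(u_{l+kn})_n$. The rest is clear, since $R$ is monic.
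\end{proof}

\subsection{Intersection of admissible sequences and sums of orbits}

The main result of this subsection explains where the coupled $p$-sets come from.

\begin{proposition}\label{prop:dioph}
Let $U,F$ and $\alpha\in U^d$ be as above, and let $q>1$ be a power of $p$. Suppose that $F$ is semisimple, and that each eigenvalue $\lambda\notin\{q,q^2\}$ satisfies $|\lambda|=q$ with $\lambda/q$ not a root of unity. Then for every admissible sequence $(u_n)$ in $U$, the set $T=\{n\in\N\mid u_n\in\Sigma_F(\alpha)\}$ belongs to $\cC_d$.
\end{proposition}

\begin{proof}
For large $n$ we have $u_n=\sum_\mu P_\mu(n)\mu^n$. Here $\mu$ runs over finitely many nonzero algebraic integers, $P_\mu\in U_{\overline{\Q}}[x]$, and $\deg P_\mu\leq1$ when $\mu$ is resonant. Passing to progressions replaces each $\mu$ by a power. So we may assume that
\begin{enumerate}[label=(\alph*)]
\item no quotient of two different $\mu$ is a root of unity, and
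\item if $\mu$ and an eigenvalue $\lambda$ are multiplicatively dependent, then $\mu=\lambda^\kappa$ with $\kappa\in\Z$.
\end{enumerate}
In (b) we have $\kappa\geq0$, because $\mu$ is integral and $\lambda$ is an algebraic integer which is not a unit. Let $\mathcal{K}$ consist of $0$ and these finitely many $\kappa$. Let $P_{\mu,\lambda}$ be the component of $P_\mu$ in the $\lambda$-eigenspace, taken to be $0$ if $\mu$ does not occur. For $\kappa\in\mathcal{K}$ put $v_\kappa=\sum_\lambda P_{\lambda^\kappa,\lambda}$. This polynomial is Galois invariant, so it lies in $U[x]$. Its components for $\lambda\in\{q,q^2\}$ have degree at most $1$. We may assume that $T$ is infinite.

\medskip
\textbf{Step 1: reduction to polynomial sequences.} Let $n\in T$ be large and write $u_n=\sum_iF^{m_i}\alpha_i$. Fix a basis of eigenvectors over a number field. In a coordinate with eigenvalue $\lambda$, the equation reads
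$$\sum_\mu p_\mu(n)\mu^n-\sum_ia_i\lambda^{m_i}=0,$$
with fixed polynomials $p_\mu$ and fixed numbers $a_i$. Delete the terms with $p_\mu=0$ or $a_i=0$, and partition the rest into minimal vanishing subsums. We apply \eqref{eq:evertse} with a sufficiently large fixed $S$. It shows that in each subsum, the quotient of any two of the factors $\mu^n$, $\lambda^{m_i}$ has height $O(\log n)$.

For large $n$, condition (a) prevents two different $\mu^n$ from occurring in one subsum. If $\mu$ and $\lambda$ are multiplicatively independent, then $h(\mu^n\lambda^{-m})\gg n$ uniformly in $m$, so $\mu^n$ and $\lambda^{m_i}$ cannot occur in one subsum either. No subsum has a single term. Hence $p_\mu\neq0$ implies $\mu=\lambda^\kappa$ for some $\kappa\in\mathcal{K}$. This conclusion does not involve $n$, and it gives
\begin{equation}\label{eq:scales}
u_n=\sum_{\kappa\in\mathcal{K}}F^{\kappa n}v_\kappa(n)\quad\text{for all large }n.
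\end{equation}

Now each term involves a power of $\lambda$ with exponent $\kappa n$ or $m_i$. Exponents in one subsum differ by at most $C_1\log n$, with the same constant $C_1$ for all coordinates. Order the numbers $\kappa n$ and $m_i$, and cut the list at the gaps larger than $C_1\log n$. Each piece has diameter $O(\log n)$, so it contains at most one $\kappa n$. For $\kappa>0$ let $I_\kappa$ be the set of $i$ for which $m_i$ is in the piece of $\kappa n$, and let $I_0$ consist of the other indices. Every minimal subsum lies in one piece. Therefore
$$v_\kappa(n)=\sum_{i\in I_\kappa}F^{m_i-\kappa n}\alpha_i\quad\text{for all }\kappa\in\mathcal{K}.$$
The values $v_\kappa(n)$ lie in a fixed lattice. By Lemma \ref{lem:gap}(ii), there is an $N$ independent of $n$ such that
\begin{equation}\label{eq:sep}
v_0(n)\in\Sigma_F((\alpha_i)_{i\in I_0}),\qquad v_\kappa(n)\in\Sigma_F((F^{-N}\alpha_i)_{i\in I_\kappa})\quad(\kappa>0).
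\end{equation}
Conversely, if $n$ is large and \eqref{eq:sep} holds for some partition $(I_\kappa)$, then $n\in T$ by \eqref{eq:scales}.

For a fixed partition, \eqref{eq:sep} is a single condition $(v_\kappa(n))_\kappa\in\Sigma_F(\alpha')$ in $U^{\mathcal{K}}$, and $\alpha'$ again has $d$ entries. So we may assume that $u_n=P(n)$, where $P\in U[x]$ and the components of $P$ for the eigenvalues $q$ and $q^2$ have degree at most $1$.

\medskip
\textbf{Step 2: the case where $P$ has a nonconstant component for some $\lambda\notin\{q,q^2\}$.} We show that $T$ is finite. The numbers $\lambda$ and $\bar\lambda$ are multiplicatively independent, since $\lambda^a\bar\lambda^b=1$ forces $b=-a$ and then $(\lambda/q)^{2a}=1$. Choose a complex linear form $\ell$ with $\ell\circ F=\lambda\ell$ such that $p_1=\ell\circ P$ is nonconstant. The curve $\mathcal{D}=\{(p_1(x),\bar p_1(x))\mid x\in\C\}$ is closed in $\C^2$, and both its projections are finite. Put
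$$Z=\Big\{(y,y')\in(\C^\times)^d\times(\C^\times)^d\ \Big|\ \Big(\sum_i\ell(\alpha_i)y_i,\ \sum_i\overline{\ell(\alpha_i)}y_i'\Big)\in\mathcal{D}\Big\}.$$
An element $n\in T$ with exponent vector $m$ gives a point $(\lambda^m,\bar\lambda^m)\in Z$, where $\lambda^m=(\lambda^{m_i})_i$. By Theorem \ref{thm:lau}, these points lie in finitely many cosets $\gamma H\subseteq Z$.

Suppose that $n$ and $n'$ give points in the same coset. Then $(\lambda^{m'-m},\bar\lambda^{m'-m})\in H$. By multiplicative independence, every character which is trivial on $H$ is trivial on $(\lambda^{m'-m},1)$, so this point lies in $H$ as well. Thus $(\lambda^{m'},\bar\lambda^m)\in Z$, which says that $(p_1(n'),\bar p_1(n))\in\mathcal{D}$. For fixed $n$ this leaves finitely many $n'$.

\medskip
\textbf{Step 3: the remaining case.} Now $P(n)=v+nv'$ with $v'=e_2+e_1$, where $e_j\in U$ and $Fe_j=q^je_j$. If $v'=0$, then $T$ is $\N$ or empty. Otherwise let $U'$ be the span of $e_1,e_2$, and let $U''$ be an $F$-stable complement. The projection of $P(n)=\sum_iF^{m_i}\alpha_i$ to $U''$ does not involve $n$. By Lemma \ref{lem:gap}(iii), its solutions form a finite union of blocks. On each block, the projection to $U'$ takes the form
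$$n(e_2+e_1)=\beta_0+\sum_{j=1}^sF^{k_j}\beta_j,$$
with $s\leq d$, $\beta_j\in U'$, and free variables $k_j\in\N$. This defines a coupled $p$-set of length $s$ if both $e_1$ and $e_2$ are nonzero, and a $p$-set of length $s$ otherwise.
\end{proof}

\section{Admissible sequences in algebraic groups}

In this section we prove the following statement. As in \cite[Section 3]{XY}, we begin with the isotrivial case.

\begin{theorem}\label{thm:group}
Let $G$ be a smooth commutative algebraic group over $K$, let $(u_n)$ be an admissible sequence in $G(K)$, and let $W\subseteq G$ be a closed subvariety of dimension at most $d$. Then $\{n\in\N\mid u_n\in W(K)\}\in\cC_d$.
\end{theorem}

\begin{lemma}\label{lem:orbit}
Let $G$ be a semiabelian variety defined over $\F_Q\subseteq K$, with Frobenius $F$, and let $\alpha\in G(K)$. If $k$ is sufficiently divisible, then $\{F^{l+km}\alpha\mid m\in\N\}$ has irreducible closure for every $l\in\N$.
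\end{lemma}

\begin{proof}
Let $Z$ be the smallest closed subvariety defined over $\overline{\F_p}$ which contains $\alpha$. It is irreducible. Take any $k$ such that $Z$ is defined over $\F_{Q^k}$, and let $Y\subseteq Z$ be the closure of $\{F^{km}\alpha\}$. The map $F$ acts on $G(K)$ through an automorphism of $K$, so it is a homeomorphism. The chain $Y\supseteq F^kY\supseteq\cdots$ stabilizes, and hence $F^kY=Y$. So $Y$ is defined over $\F_{Q^k}$ and $Y=Z$. Now apply $F^l$.
\end{proof}

\begin{proposition}\label{prop:isotrivial}
Theorem \ref{thm:group} holds if $G$ is a semiabelian variety defined over a finite field.
\end{proposition}

\begin{proof}
We use induction on $\dim W$, and we may assume that $W$ is irreducible. If the stabilizer of $W$ is infinite, it contains a semiabelian subvariety $G'\neq0$. The torsion points are dense in $G'$, so $G'$ and $G/G'$ are defined over a finite field. The induction hypothesis then applies to $W/G'$. So assume that the stabilizer is finite.

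Take a field of definition $\F_{q^2}$ over which the toric part of $G$ splits. Its Frobenius $F$ is annihilated by a monic squarefree integer polynomial whose roots other than $q^2$ have absolute value $q$. After enlarging the field, every root $\lambda$ for which $\lambda/q$ is a root of unity equals $q$. The same then holds for $(F^k,q^k)$ for all $k\geq1$.

Let $\Gamma$ be a finitely generated $F$-stable group containing all $u_n$. By Theorem \ref{thm:ms}, the set $W(K)\cap\Gamma$ is a finite union of sets $\cS=\alpha_0+\Sigma_{F^k}(\alpha_1,\dots,\alpha_s)+\Lambda$. We may assume that each $\Lambda$ is zero or infinite. We split the exponents and absorb fixed points into $\alpha_0$. By Lemma \ref{lem:orbit}, we may then assume that the $F^k$-orbit of each $\alpha_i$ with $i\geq1$ has an irreducible closure $Z_i$ of positive dimension.

If $\cS$ is not dense in $W$, we replace it by its closure and use the induction hypothesis. Suppose that $\cS$ is dense. Then $\Lambda$ stabilizes $W$, so $\Lambda=0$. Put $Y_i=\overline{Z_1+\dots+Z_i}$ and $Y_0=0$. If $\dim Y_i=\dim Y_{i-1}$, then $Y_i=z+Y_{i-1}$ for every $z\in Z_i$. In that case the infinite set $Z_i-Z_i$ stabilizes $Y_i$, and hence also $W=\alpha_0+Y_s$, which is impossible. Therefore $s\leq\dim W$.

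It remains to show that $\{n\mid u_n\in\cS\}\in\cC_s$. Let $M$ be a finitely generated $F$-stable group containing $\Gamma$ and all $\alpha_i$, and let $e$ be the order of its torsion subgroup. Then $M\to M_\Q\times M/eM$ is injective. Splitting the exponents and passing to progressions, we may assume that each of $\cS$ and $\{u_n\}$ lies in a single class modulo $eM$. If the two classes differ, our set is empty. If they agree, the condition $u_n\in\cS$ can be tested in $M_\Q$, and Proposition \ref{prop:dioph} applies to $(u_n-\alpha_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By \cite[Theorem 5.6.3(i)]{Bri17}, the group $G$ has a semiabelian subvariety $G'$ such that $G/G'$ has finite exponent. The image of $(u_n)$ in $G/G'$ lies in a finite group, so it is eventually periodic. After passing to progressions and translating, we may assume that $G=G'$.

We replace $W$ by the irreducible components of the closure of $W(K)\cap\{u_n\}$. Then $W=w_0+\pi^{-1}(W_0)$ as in Theorem \ref{thm:hru}, and $\dim W_0\leq d$. The image of $(u_n-w_0)$ in $G(K)/G_1(K)$ is a linear recurrence in a finitely generated group. Its zero set is a finite union of arithmetic progressions, by the Skolem--Mahler--Lech theorem for the free part and by periodicity for the torsion part. Passing to progressions, we may assume that $u_n-w_0$ lies in $G_1$ for all $n$ or for no $n$. In the first case we apply Proposition \ref{prop:isotrivial} to $(\pi(u_n-w_0))$ and $W_0$. In the second case the set is empty.
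\end{proof}

\section{Bounded-degree self-maps}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:group} by using two facts from \cite{XY}. Part (i) below is established in the proof of Lemma 4.5 there. Part (ii) combines Theorem 4.6 and Proposition 4.1 there, with $G$ taken to be the closure of $g^\Z$.

\begin{proposition}[\cite{XY}]\label{prop:xy}
Let $f$ be a bounded-degree self-map of a projective variety $X$.
\begin{enumerate}
\item Suppose that the orbit of $x$ is well-defined and not dense. Then there are $L\in\N$ and $k\geq1$ with the following property. For $L\leq l<L+k$, the point $f^l(x)$ lies in an irreducible closed subvariety $X_l\subsetneq X$ on which $f^k$ induces a bounded-degree self-map, and its orbit under this self-map is well-defined.
\item There are a projective variety $Y$, a birational map $\pi:Y\dashrightarrow X$, a smooth commutative algebraic group $G$ acting on $Y$, and $g\in G(K)$, such that $f\circ\pi=\pi\circ g$.
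\end{enumerate}
\end{proposition}

The additional point we need is that the change of model does not increase $\dim V$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove that $T=\{n\mid(f^n(x),u_n)\in V(K)\}$ lies in $\cC_d$ for every admissible sequence $(u_n)$ in $A(K)$. By Proposition \ref{prop:xy}(i), Lemma \ref{lem:routine} and induction on $\dim X$, we may assume that the orbit of $x$ is dense.

Take $Y,\pi,G,g$ as in Proposition \ref{prop:xy}(ii). Let $Y_0$ be the set of $y'\in Y$ such that $\pi$ is regular at $y'$ and $\pi^{-1}$ is regular at $\pi(y')$. Then $\pi$ maps the open set $Y_0$ isomorphically onto a dense open set $X_0\subseteq X$. We have $f^m(x)\in X_0$ for infinitely many $m$. Discarding finitely many iterates, we may assume that $x=\pi(y)$ with $y\in Y_0$.

Let $n\in\N$. The map $\pi=f^n\circ\pi\circ g^{-n}$ is regular at $g^ny$, with value $f^n(x)$. Choose $m\geq n$ with $f^m(x)\in X_0$. Then $\pi^{-1}=g^{n-m}\circ\pi^{-1}\circ f^{m-n}$ is regular at $f^n(x)$. Thus $g^ny\in Y_0$ for all $n$.

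Let $V'$ be the closure of $(\pi|_{Y_0}\times\mathrm{id})^{-1}(V)$ in $Y\times A$. Then $\dim V'\leq d$ and $T=\{n\mid(g^ny,u_n)\in V'(K)\}$. Let $G_y$ be the reduced stabilizer of $y$. The orbit map $G/G_y\to Y$ is injective on points, so the preimage $W$ of $V'$ in $(G/G_y)\times A$ has dimension at most $d$. The sequence $(g^n)$ is annihilated by $(x-1)^2$, so $(g^n,u_n)$ is admissible. Now Theorem \ref{thm:group} applied to $W$ finishes the proof.
\end{proof}

\section{The converse}

In this section we prove Theorem \ref{thm:converse}. Return sets do not change under extension of the base field, so we assume that $K=\overline{\F_p(t)}$. We put $\Bbbk=\overline{\F_p}$. For a power $\ell$ of $p$, we write $\Fr_\ell$ for the bijection which raises coordinates to the $\ell$th power. Its orbits are understood to be two-sided.

Fix $d\in\N$. We use the notation
\begin{equation}\label{eq:param}
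r=d+2,\qquad\rho>r^r\text{ a power of }p,\qquad q=\rho^2,\qquad Q=q^2.
\end{equation}

\subsection{Independence of points on two curves}

Let $\cH$ be the Hermitian curve $y^\rho+y=x^{\rho+1}$. It is a smooth plane curve of degree $\rho+1$ with one point $\infty$ at infinity. Let $J$ be its Jacobian, and let $[P]\in J$ be the class of $P-\infty$. We recall two classical facts.

First, let $P=(\xi,\eta)\in\cH(K)$. Substituting $y=\xi^\rho x-\eta^\rho$ in the equation of $\cH$ gives $(x-\xi)^\rho(x-\xi^q)=0$. So this line cuts out the divisor $\rho P+\Fr_qP$, and
\begin{equation}\label{eq:herm}
[\Fr_qP]=-\rho[P],\qquad[\Fr_QP]=q[P].
\end{equation}
Second, $\cH$ has no nonconstant function of degree less than $\rho$. Indeed, the canonical series is cut out by the plane curves of degree $\rho-2$. An effective divisor of degree at most $\rho-1$ imposes independent conditions on them, so it has $h^0=1$ by Riemann--Roch.

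The goal of this subsection is the following proposition. It is important that it puts no bound on the coefficients $c_i$.

\begin{proposition}\label{prop:indep}
Let $s\leq r$ and let $c_1,\dots,c_s\in\Z$. Each of the following conditions implies $c_1=\dots=c_s=0$.
\begin{enumerate}
\item There are points $P_1,\dots,P_s\in\cH(K)\setminus\cH(\Bbbk)$ in distinct $\Fr_q$-orbits with $\sum_ic_i[P_i]\in J(\Bbbk)$.
\item There are $t_1,\dots,t_s\in K\setminus\Bbbk$ in distinct $\Fr_Q$-orbits and a set $Z\subseteq\F_Q$ with $|Z|\geq Q-r$, such that the class of $\prod_i(t_i-\zeta)^{c_i}$ in $K^\times/\Bbbk^\times$ is the same for all $\zeta\in Z$.
\end{enumerate}
\end{proposition}

We need two lemmas. The \emph{$p$-part} of a nonzero integer is the largest $p^v$ dividing it.

\begin{lemma}\label{lem:pigeon}
Let $k\geq1$. Given at most $r$ integers $v_i$, there is $v\in\N$ such that the least nonnegative residues of the $v_i+v$ modulo $k$ are all at most $k-k/r$.

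Consequently, let $\ell=p^k$ and let $c_i$ be at most $r$ nonzero integers. Then there are $v,m_i\in\N$ and $c_i'\in\Z$ such that $p^vc_i=\ell^{m_i}c_i'$ and the $p$-part of each $c_i'$ is at most $\ell^{1-1/r}$.
\end{lemma}

\begin{proof}
The residues cut the circle $\mathbb{R}/k\Z$ into at most $r$ arcs, one of which has length at least $k/r$. Rotate its final endpoint to $0$. For the second assertion, apply this to the $p$-adic valuations of the $c_i$.
\end{proof}

The next lemma is a higher order form of logarithmic differentiation, a standard tool for unit equations over function fields (see for example \cite{DM12}).

\begin{lemma}\label{lem:diff}
Let $Y$ be a smooth projective curve over $\Bbbk$. Let $f\in K(Y)^\times$ have divisor $\sum_{i=1}^sc_iP_i+D$. Here $s\geq1$, the $P_i\in Y(K)\setminus Y(\Bbbk)$ are distinct, $c_i\neq0$, and $D$ is defined over $\Bbbk$. Let $\pi_i$ be the $p$-part of $c_i$. Then there is a nonconstant $f^*\in K(Y)$ of degree at most $\sum_i\pi_i$ with the following property: for $R\in Y(\Bbbk)$ outside the support of $D$, the value $f^*(R)$ is finite and depends only on the class of $f(R)$ in $K^\times/\Bbbk^\times$.
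\end{lemma}

\begin{proof}
Let $L$ be a finite extension of $\Bbbk(t)$ over which $f$ and the $P_i$ are defined, and let $\tau$ be a separating element of $L/\Bbbk$. By Hensel's lemma there is a $\Bbbk$-homomorphism $\theta:L\to L[[\epsilon]]$ with $\theta(\tau)=\tau+\epsilon$ which is the identity modulo $\epsilon$. If $a\in L\setminus\Bbbk$, then $a=b^{p^e}$ for some $e\geq0$ and some $b$ with $db/d\tau\neq0$, so $\theta(a)\neq a$.

Extend $\theta$ to $L(Y)\to L(Y)[[\epsilon]]$ by letting it act trivially on $\Bbbk(Y)$. The local ring $\mathcal{O}_P$ at a closed point $P$ of $Y_L$ is a localization of $\mathcal{O}(Y')\otimes_\Bbbk L$ for some affine open $Y'\subseteq Y$. Hence $\theta(\mathcal{O}_P)\subseteq\mathcal{O}_P[[\epsilon]]$, and $\theta(u)/u\in1+\epsilon\mathcal{O}_P[[\epsilon]]$ for every unit $u$ of $\mathcal{O}_P$.

If $P$ is none of the $P_i$, then $f$ is a unit at $P$ times an element of $\Bbbk(Y)^\times$. So all coefficients of $\theta(f)/f$ are regular at $P$.

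Let $z$ be a separating element of $\Bbbk(Y)/\Bbbk$. Its poles and ramification points are $\Bbbk$-points. So $z_i=z(P_i)$ lies in $L\setminus\Bbbk$, and $z-z_i$ is a uniformizer at $P_i$. Let $\nu_i\geq1$ be the $\epsilon$-adic order of $\delta_i=\theta(z_i)-z_i\neq0$. Up to a factor in $1+\epsilon\mathcal{O}_{P_i}[[\epsilon]]$, the series $\theta(f)/f$ equals
$$\Big(1-\frac{\delta_i^{\pi_i}}{(z-z_i)^{\pi_i}}\Big)^{c_i/\pi_i}=1+\frac{\gamma_i\,\epsilon^{\nu_i\pi_i}}{(z-z_i)^{\pi_i}}+O(\epsilon^{\nu_i\pi_i+1}),\qquad\gamma_i\in L^\times.$$
Let $N=\min_i\nu_i\pi_i$, and let $f^*$ be the coefficient of $\epsilon^N$ in $\theta(f)/f$. It has a pole of order $\pi_i$ at each $P_i$ with $\nu_i\pi_i=N$, and it has no other poles. This proves that $f^*$ is nonconstant and bounds its degree. Finally, evaluation at a $\Bbbk$-point commutes with $\theta$. So $f^*(R)$ is the coefficient of $\epsilon^N$ in $\theta(f(R))/f(R)$, which gives the last assertion.
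\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
Delete the indices with $c_i=0$, and suppose that some index remains.

(i) Apply Lemma \ref{lem:pigeon} with $\ell=\rho$. After changing the signs of some $c_i'$, we have $p^vc_i=(-\rho)^{m_i}c_i'$. By \eqref{eq:herm}, we get $\sum_ic_i'[\Fr_q^{m_i}P_i]\in J(\Bbbk)$. So $\sum_ic_i'\,\Fr_q^{m_i}P_i+D$ is principal for some divisor $D$ over $\Bbbk$. The points $\Fr_q^{m_i}P_i$ are distinct. Lemma \ref{lem:diff} gives a nonconstant function on $\cH$ of degree at most $r\rho^{1-1/r}<\rho$, which is impossible.

(ii) Apply Lemma \ref{lem:pigeon} with $\ell=Q$, and put $f(x)=\prod_i(t_i^{Q^{m_i}}-x)^{c_i'}$. For $\zeta\in\F_Q$ we have $f(\zeta)=\prod_i(t_i-\zeta)^{p^vc_i}$. Lemma \ref{lem:diff} gives a nonconstant function on $\PP^1$ which is constant on $Z$. Its degree is at most $rQ^{1-1/r}<Q/r^3<Q-r$, which is again impossible.
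\end{proof}

\subsection{Cutting out a sum of orbits}

Let $G=\prod_{\zeta\in\F_Q}(\Gm\times J)$, written additively. We let $(a,b)\in\Z^2$ act on $G$ as the $a$th power on the factors $\Gm$ and as multiplication by $b$ on the factors $J$. Define $\Phi:\Q^2\to\Q^2$ by $\Phi(a,b)=(q^2a,qb)$. Consider
$$\overline B=\Big\{(\tau,(P_\zeta)_\zeta)\in\PP^1\times\prod_{\zeta\in\F_Q}\cH\ \Big|\ x(P_\zeta)=\tau-\zeta\text{ for all }\zeta\Big\}.$$
It is defined over $\F_Q$ and finite over $\PP^1$. On the open part $B$ where $\tau\notin\PP^1(\F_Q)$, we define
$$\iota:B\to G,\qquad\iota(\tau,(P_\zeta)_\zeta)=(\tau-\zeta,[P_\zeta])_\zeta.$$
Fix a point $\eta_0\in B(K)$ above $\tau=t$, and put $g=\iota(\eta_0)$. By \eqref{eq:herm},
\begin{equation}\label{eq:frob}
w\cdot\iota(\Fr_Q^m\eta_0)=(\Phi^mw)\cdot g\qquad(w\in\Z^2,\ m\in\N).
\end{equation}

Let $c=(c_1,\dots,c_s)\in(\Z^2)^s$ with $s\leq d$. Let $\Delta\subseteq\overline B^s\times G$ be the closure of the graph of $(\eta_i)\mapsto\sum_ic_i\cdot\iota(\eta_i)$. Its projection $X(c)\subseteq G$ is closed and has dimension at most $s$. By \eqref{eq:frob}, it contains $w\cdot g$ for all $w\in\Sigma_\Phi(c)$. We now control the other points $w\cdot g$ of $X(c)$, including those which come from the boundary.

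\begin{lemma}\label{lem:closure}
If $w\in\Z^2$ and $w\cdot g\in X(c)$, then $w=\sum_{i\in I}\Phi^{m_i}c_i$ for some $I\subseteq\{1,\dots,s\}$ and some $m_i\in\Z$.
\end{lemma}

\begin{proof}
Take a $K$-point $(\eta_1,\dots,\eta_s,w\cdot g)$ of $\Delta$. Put $c_0=-w$. For $0\leq i\leq s$ write $c_i=(a_i,b_i)$ and $\eta_i=(t_i,(P_{i\zeta})_\zeta)$, so that $t_0=t$. Let $Z=\F_Q\setminus\{t_1,\dots,t_s\}$. We have
$$\sum_{i=0}^sb_i[P_{i\zeta}]=0\quad(\zeta\in\F_Q),\qquad\prod_{i=0}^s\Big(\frac{t_i-\zeta}{t_i-\zeta'}\Big)^{a_i}=1\quad(\zeta,\zeta'\in Z),$$
where a fraction with $t_i=\infty$ is read as $1$. Indeed, these come from identities on the graph whose two sides are regular at our point of $\Delta$.

Let $I_1$ be the set of $i$ with $t_i\notin\PP^1(\Bbbk)$. The other indices contribute elements of $J(\Bbbk)$ and $\Bbbk^\times$. Let $I_0\subseteq I_1$ be the set of $i$ such that $t_i=t^{Q^{m_i}}$ for some $m_i\in\Z$. Then $0\in I_0$ and $m_0=0$. It suffices to prove that $\sum_{i\in I_0}\Phi^{m_i}c_i=0$.

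For the first coordinate, collect the factors of $\prod_{i\in I_1}(t_i-\zeta)^{a_i}$ by $\Fr_Q$-orbits, using $\tau^Q-\zeta=(\tau-\zeta)^Q$. By Proposition \ref{prop:indep}(ii), each collected exponent vanishes. For the orbit of $t$ this says $\sum_{i\in I_0}a_iQ^{m_i}=0$.

For the second coordinate, we first choose $\zeta\in\F_Q$ such that
\begin{equation}\label{eq:odd}
t_i-\zeta\neq(t_j-\zeta)^{q^m}\quad\text{for all }i,j\in I_1\text{ and all odd }m\in\Z.
\end{equation}
Equality here means $t_i-t_j^{q^m}=\zeta-\zeta^q$. Since $t_j$ is transcendental over $\Bbbk$, for given $i,j$ the left side lies in $\Bbbk$ for at most one $m$. So each pair $(i,j)$ excludes at most $q$ values of $\zeta$. As $r^2q<Q$, a suitable $\zeta$ exists.

Partition $I_1$ according to the $\Fr_q$-orbit of $P_{i\zeta}$. If $P_{i\zeta}=\Fr_q^mP_{j\zeta}$, then $m$ is even by \eqref{eq:odd}, and $t_i=t_j^{Q^{m/2}}$. Hence $I_0$ is a union of classes. In such a class, let $j$ have the least $m_j$. Then $[P_{i\zeta}]=q^{m_i-m_j}[P_{j\zeta}]$ for all $i$ in the class, by \eqref{eq:herm}. Collect the terms of $\sum_{i\in I_1}b_i[P_{i\zeta}]\in J(\Bbbk)$ by classes and apply Proposition \ref{prop:indep}(i). It shows that $\sum b_iq^{m_i}$ vanishes over each class in $I_0$, and hence over $I_0$.
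\end{proof}

Two kinds of unwanted points remain: some terms may be missing, and some exponents may be negative. We remove both by congruences. Call a tuple $c$ \emph{saturated} if $0\in\Sigma_\Phi((c_i)_{i\in I})$ for every $I$ with $\sum_{i\in I}c_i\in(\Phi-1)\Z^2$. Subtuples of saturated tuples are saturated.

\begin{lemma}\label{lem:sat}
Let $q_0>1$ be a power of $p$, let $\Psi(a,b)=(q_0^2a,q_0b)$, and let $c\in(\Z^2)^s$ with $s\leq d$. If $q=q_0^k$ with $k$ large enough, then $(\Psi^{l_i}c_i)_i$ is saturated for all $l_1,\dots,l_s\in\N$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i\in I}\Psi^{l_i}c_i\in(\Phi-1)\Z^2$. By Lemma \ref{lem:pigeon}, we can write $l_i+v=l_i'+kn_i$ for $i\in I$, with $0\leq l_i'\leq k-k/r$ and $v,n_i\in\N$. Since $\Psi^k=\Phi$, the vector $w=\sum_{i\in I}\Psi^{l_i'}c_i$ lies in $(\Phi-1)\Z^2=(q^2-1)\Z\times(q-1)\Z$. Its coordinates are $O(q^{2-2/r})$ and $O(q^{1-1/r})$, with constants depending only on $c$. So $w=0$ when $k$ is large. For large $N$ we get $\sum_{i\in I}\Phi^{N-n_i}\Psi^{l_i}c_i=\Phi^N\Psi^{-v}w=0$.
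\end{proof}

We say that $\cS\subseteq\Z^2$ is \emph{cut out} if there are $M\geq1$ and closed subvarieties $X_\omega\subseteq G$ of dimension at most $d$, indexed by $\omega\in(\Z/M\Z)^2$, such that
$$\cS=\{w\in\Z^2\mid w\cdot g\in X_{w\bmod M}\}.$$
This property is preserved by finite unions, by translations, and by intersection with cosets of subgroups of finite index.

\begin{proposition}\label{prop:cut}
If $c$ is a saturated tuple of length $s\leq d$, then $\Sigma_\Phi(c)$ is cut out.
\end{proposition}

\begin{proof}
Let $C$ be given by Lemma \ref{lem:gap} for $\Phi$, $\Z^2$ and $c$, and put $N=sC$. The set
$$\mathcal{T}=\Big\{w\in\Phi^N\Z^2\ \Big|\ w\equiv\sum_{i=1}^sc_i\bmod(\Phi-1)\Z^2,\ \ w\cdot g\in X(c)\Big\}$$
is cut out, and it contains $\Phi^N\Sigma_\Phi(c)$. We claim that $\mathcal{T}\subseteq\Sigma_\Phi(c)$.

Let $w\in\mathcal{T}$, and write $w=\sum_{i\in I}\Phi^{m_i}c_i$ as in Lemma \ref{lem:closure}. Apply a high power of $\Phi$ and reduce modulo $(\Phi-1)\Z^2$. This gives $w\equiv\sum_{i\in I}c_i$, and hence $\sum_{i\notin I}c_i\equiv0$. By saturation we can restore the missing terms, so $w=\sum_{i=1}^s\Phi^{m_i}c_i$ with $m\in\Z^s$. Lemma \ref{lem:gap}(ii), applied to $\Phi^{-N}w\in\Z^2$, proves the claim.

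So $\Sigma_\Phi(c)$ is the union of $\mathcal{T}$ and the sets $\Phi^mc_i+\Sigma_\Phi((c_j)_{j\neq i})$ with $1\leq i\leq s$ and $0\leq m<N$. These are cut out by induction on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}[Proof of (i)]
Let $S$ be $S_{q_0}(a;b)$ or $S_{q_0}(a)$, of length $d$. Let $\delta$ be a common denominator of the coefficients. Put $e=(\delta,\delta)$ in the first case. In the second case put $e=(\delta,0)$ and split the exponents modulo $2$. In both cases $S=\{n\in\N\mid ne\in\cS\}$, where $\cS$ is a finite union of sets $c_0+\Sigma_\Psi(c_1,\dots,c_d)$ with $c_i\in\Z^2$ and $\Psi$ as in Lemma \ref{lem:sat}.

Take $q=q_0^k$, with $k$ even and so large that \eqref{eq:param} holds and Lemma \ref{lem:sat} applies to all these tuples. Splitting the exponents modulo $k$ and using Proposition \ref{prop:cut}, we see that $\cS$ is cut out. Put $g'=e\cdot g$. We obtain $M\geq1$ and closed subvarieties $X_0,\dots,X_{M-1}\subseteq G$ of dimension at most $d$ with
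\begin{equation}\label{eq:realize}
S=\{n\in\N\mid ng'\in X_{n\bmod M}\}.
\end{equation}

Let $\overline G=\prod_\zeta(\PP^1\times J)$. Let $f$ act on $\overline G\times\PP^{M-1}$ by the translation by $g'$ on the first factor, and by a cyclic permutation of the coordinate points $o_0,\dots,o_{M-1}$ on the second. Then $f$ is an element of an algebraic group acting on this variety. So an iterate of $f$ acts trivially on numerical classes, and $f$ is of bounded degree. By \eqref{eq:realize}, the return set of $(0,o_0)$ to $\bigcup_l\overline{X_l}\times\{o_l\}$ is $S$.
\end{proof}

\begin{proof}[Proof of (ii)]
One direction is Theorem \ref{thm:main} with $A=0$. Conversely, let $S$ be coupled $p$-normal. Residue classes are return sets of cyclic permutations. The union of return sets to $V_1\subseteq Y_1$ and $V_2\subseteq Y_2$ is a return set to $(V_1\times Y_2)\cup(Y_1\times V_2)$. So by the proof of (i), there are an element $f$ of an algebraic group acting on a projective variety $Y$, a point $y$, and a closed $V\subseteq Y$, whose return set agrees with $S$ from some $L\geq1$ on.

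To correct the first $L$ terms, consider the birational self-map
$$\psi(u,v)=\Big(tu,\ v\,\frac{u-t^{L-1}}{u-t^{-1}}\Big)$$
of $\PP^1\times\PP^1$. The substitution $v'=v\prod_{j=0}^{L-1}(u-t^j)$ conjugates it to $(u,v')\mapsto(tu,t^Lv')$. Hence $f\times\psi$ is of bounded degree. The orbit $(t^n,v_n)$ of $(1,1)$ is well-defined, its points are distinct, and $v_n=0$ exactly when $n\geq L$. Therefore $S$ is the return set of $(y,(1,1))$ to the union of $V\times\{v=0\}$ and the finitely many points $(f^n(y),(t^n,v_n))$ with $n\in S$ and $n<L$.
\end{proof}

\begin{remark}\label{rem:torus}
For a $p$-set, the point $g'$ lies in the toric part of $G$, so \eqref{eq:realize} holds inside a torus. The equations of $X_l$, evaluated at $ng'$, are then linear recurrences with values in a finitely generated field. A linear combination of them, with coefficients independent over that field, has their common zeros as its zero set. Linear recurrences are stable under interlacing, products and finite modifications. Hence every $p$-normal set is the zero set of a linear recurrence over $\overline{\F_p(t)}$. This is the statement of \cite[Conjecture 3.6]{Der07}.
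\end{remark}

\section{Comparison with widely $p$-normal sets}

In this section we prove Theorem \ref{thm:compare}. The tool is Lemma \ref{lem:gap}(i) for $U=\Q$, with $F$ the multiplication by $p$ or by a power of $p$. For $W$ as in \eqref{eq:wide}, we write $w_i(n_i)$ for the inner sum.

\begin{proof}[Proof of (i)]
We use induction on the length $d$ of $S=S_q(a;b)$, the case $d=0$ being trivial. By Lemma \ref{lem:routine}(i), we may assume that both sums are always integers. We may also assume $(a_i,b_i)\neq(0,0)$ for $i\geq1$. Let $C$ be the constant of Lemma \ref{lem:gap} for the equation
\begin{equation}\label{eq:coupling}
(a_0-b_0)q^0+\sum_ia_iq^{2m_i}-\sum_ib_iq^{m_i}=0.
\end{equation}
The solutions for which two of the numbers $0,m_1,\dots,m_d$ differ by at most $2C$ give finitely many coupled $p$-sets of length $d-1$.

For any other solution, the constant term is a run by itself, so $a_0=b_0$. Each other run contains at most one term from each of the two sums. Thus there is a bijection $\sigma:\{i\geq1\mid a_i\neq0\}\to\{i\geq1\mid b_i\neq0\}$ with
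\begin{equation}\label{eq:match}
a_iq^{2m_i}=b_{\sigma(i)}q^{m_{\sigma(i)}}.
\end{equation}
Moreover $m_{\sigma(i)}\geq2m_i-C>m_i$. So the arrows $i\to\sigma(i)$ divide $\{1,\dots,d\}$ into paths, each with at least two vertices.

Fix such a $\sigma$. Every $m\in\N^d$ satisfying \eqref{eq:match} solves \eqref{eq:coupling}. On a path with $r'+2$ vertices, \eqref{eq:match} says that the successive exponents are $2^jn+e_j$ for $0\leq j\leq r'+1$, with constants $e_j$ and a free variable $n\in\N$. The last vertex has $a_i=0$. So the path contributes an expression $\sum_{j=0}^{r'}c_j(q^2)^{2^jn}$ to $\sum_ia_iq^{2m_i}$. Hence $\sigma$ yields a set $W\cap\N\subseteq S$ with $\sum_i(r_i+2)=d$. Taking the union over all $\sigma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $S=\{p^N+p^{4N}\mid N\in\N\}$ is coupled $p$-normal. It contains no infinite arithmetic progression. Also, every $p$-set is a finite union of coupled $p$-sets, because
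$$S_{q^2}(a)=S_q(a_0,a_1,\dots,a_d,0,\dots,0;\ a_0,0,\dots,0,a_1,\dots,a_d).$$
So some $S'=S_q(a;b)$ is infinite and has $S'\setminus S$ finite.

Let $m(N)$ be exponents representing $p^N+p^{4N}\in S'$. Along a subsequence, the limits $\tau_i=\lim m_i(N)\log_p(q)/N\in[0,\infty]$ exist. Put $I=\{i\mid\tau_i>3/2\}$. In each of the two equations, consider the terms with $i\in I$ together with $p^{4N}$. The distance from their exponents to all other exponents tends to infinity. By Lemma \ref{lem:gap}(i), for large $N$ in the subsequence,
$$\sum_{i\in I}a_iq^{2m_i(N)}=\sum_{i\in I}b_iq^{m_i(N)}=p^{4N}.$$
Fix such an $N$, and let $N'>N$ be another one. Using $m_i(N')$ for $i\in I$ and $m_i(N)$ for $i\notin I$, we find that $p^N+p^{4N'}\in S'$. This number has $p$-adic valuation $N$, so it is not in $S$. Letting $N'$ vary, we contradict the finiteness of $S'\setminus S$.
\end{proof}

\begin{proof}[Proof of (iii)]
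Consider the numbers $n=\sum_{i=0}^rq^{2m_i}=\sum_{i=1}^{r+1}q^{m_i}$ with $m_0,\dots,m_{r+1}\geq1$. They form a coupled $p$-set of length $r+2$. As $q>r+1$, no carries occur in base $q$. So there is a bijection $\sigma:\{0,\dots,r\}\to\{1,\dots,r+1\}$ with $m_{\sigma(i)}=2m_i$. It has no cycles, so it is a single path from $0$ to $r+1$. Thus this coupled $p$-set is $D_r$.

In any expression of $D_r$ as a widely $p$-normal set, there is a $W$ such that $W\cap\N$ is infinite and is contained in $D_r$ up to a finite set. Then some $w_i(n)$ tends to $+\infty$. Fixing the other variables, we get $c'+w_i(n)=\sum_{j=1}^{r+1}q^{2^jm}$ for all large $n$, where $m\to\infty$ with $n$. For large $n$, the constant $c'$ and the $r+1$ terms on the right lie in different runs. By Lemma \ref{lem:gap}(i), the run of each term on the right contains a term of $w_i(n)$. Hence $r_i\geq r$. By (i), this also shows that $D_r\notin\cC_{r+1}$.
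\end{proof}

\begin{proof}[Proof of (iv)]
We encode conditions on polynomials in $n$ as in \cite[Theorem 1.4]{CGSZ21}; compare also \cite[Section 5]{XYb}. Let $q>16$ be a power of $p$, and put
$$S_1=S_q(1,1,1,1),\qquad S_2=S_q(1,2,3,4,3,2,1),\qquad S=\{n\in S_1\mid n^2\in S_2\}.$$
By Remark \ref{rem:torus}, for $j=1,2$ we have $S_j=\{n\mid ng_j\in X_{j,n\bmod M}\}$ inside a torus $T_j$, and we may use the same $M$ for both. Let $\sigma$ permute the coordinates of $\Gm^M$ cyclically, and let $y_0=(t,1,\dots,1)$. On $T_1\times T_2\times T_2\times\Gm^M$, written additively, consider
$$\varphi(z_1,z_2,z_3,y)=(z_1+g_1,\ z_2+g_2,\ z_3+2z_2+g_2,\ \sigma y).$$
Its orbits are annihilated by $(x-1)^2(x^M-1)$. The orbit of $(0,0,0,y_0)$ is $(ng_1,ng_2,n^2g_2,\sigma^ny_0)$. Its return set to $\bigcup_{l=0}^{M-1}X_{1,l}\times T_2\times X_{2,l^2\bmod M}\times\{\sigma^ly_0\}$ is $S$.

The set $S$ contains $1+q^N+q^{2N}+q^{3N}$ for every $N$. It does not contain $1+q^N+q^{2N}+q^k$ when $N\geq1$ and $k>4N$. Indeed, the square of this number has nine nonzero digits in base $q$, while the elements of $S_2$ have at most seven.

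Suppose that $S$ is widely $p$-normal. It has density zero. So some widely $p$-set $W$, with base $q_1$ say, contains $1+q^N+q^{2N}+q^{3N}$ for infinitely many $N$ and has $(W\cap\N)\setminus S$ finite. Let $n_i(N)$ be the corresponding parameters. Along a subsequence, the limits $\tau_i=\lim n_i(N)\log_q(q_1)/N\in[0,\infty]$ exist. Put $I=\{i\mid\tau_i\in3\cdot2^\Z\}$.

Write each term of the equation as a constant times a power of $p$, and divide the exponents by $N\log_pq$. For $q^{3N}$ and for the terms of $w_i$ with $i\in I$, the limits lie in $3\cdot2^\Z$. For all other terms they do not. By Lemma \ref{lem:gap}(i), we get $\sum_{i\in I}w_i(n_i(N))=q^{3N}$ for large $N$ in the subsequence. Combining the parameters of two solutions as in the proof of (ii), we find that $1+q^N+q^{2N}+q^{3N'}\in W$ for a fixed $N\geq1$ and infinitely many $N'$. This contradicts the previous paragraph.
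\end{proof}

\end{document}
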